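\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Semi-stable models for cubics and intersections of quadrics]{Semi-stable models for cubic threefolds and intersections of two quadrics in every residue characteristic}
\author{Claude}
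\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth cubic threefold, or a smooth complete intersection of two quadrics, over a complete discretely valued field with perfect residue field has a projective semi-stable model after a finite extension. There is no restriction on the residue characteristic. Both statements come from a result on singularities: a family of any dimension whose special fiber has only singular points of type $A$ admits a semi-stable modification after base change. In odd dimension at least three we also allow points of type $D_4$ and curves of double points. The modification is an explicit sequence of blow-ups, followed by a toric subdivision.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
This paper establishes new cases of the semi-stable reduction conjecture. Let $K$ be a discretely valued field and $X$ a smooth projective variety over $K$. The conjecture predicts that, after a finite extension of $K$, the variety $X$ has a regular model whose special fiber is a reduced divisor with normal crossings. In residue characteristic zero this is a theorem \cite{KKMS}. In residue characteristic $p>0$ it is open in general. De Jong's theorem \cite{dJ} gives such a model for an alteration of $X$, but not for $X$ itself.

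We treat two classical families, cubic threefolds and intersections of two quadrics, at every prime. The main difficulty is at the small primes, where the singularities of the special fiber can have wild monodromy.

\subsection{}
Our first main result is the following.

\begin{Theorem}\label{Main}
Let $K$ be a complete discretely valued field with perfect residue field, of equal or mixed characteristic. Let $X$ be either
\begin{itemize}
\item[a)] a smooth cubic hypersurface in $\PP^4_K$, or
\item[b)] a smooth complete intersection of two quadrics in $\PP^{N-1}_K$, with $N\geq5$.
\end{itemize}
Then there is a finite extension $K'/K$ such that $X_{K'}$ has a projective semi-stable model over $O_{K'}$.
\end{Theorem}

In both cases we first find a model whose special fiber has only double points of a few kinds. The theorem then follows from our second main result. The types that appear in it are given in Definition \ref{DefTypes}. In characteristic different from $2$ they are the usual ones.

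\begin{Theorem}\label{Local}
Let $O$ be a complete discrete valuation ring with algebraically closed residue field $k$. Let $\calX$ be a flat projective $O$-scheme of pure relative dimension $n\geq1$ with smooth generic fiber. Assume that every singular closed point of $\calX_k$ is of type $A_{m-1}$ for some $m\geq2$, of type $D_4$, or of type $A_\infty$. Then there are a finite extension $O'/O$ and a projective morphism
\[
\calY\longrightarrow\calX\otimes_OO'
\]
such that $\calY$ is semi-stable over $O'$ and the morphism is an isomorphism on generic fibers.
\end{Theorem}

No relation between $m$, $n$ and $p$ is assumed, and no condition is placed on how the singularities are smoothed in $\calX$.

\subsection{}
We outline the proof. Near a point of type $A_{m-1}$ or $D_4$, the family has an equation $\Phi+\sum u_iv_i=0$, where $\Phi$ depends on one or two variables. We rescale these variables so that the new special fiber is less singular. This works only if the origin of the coordinates is well chosen. In characteristic zero one completes the square and applies a Tschirnhaus transformation, which requires division by $2$ and by $m$.

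Instead, we choose the origin as a zero of a homogeneous system of parameters in the coefficients of $\Phi$ (Proposition \ref{Center}). This involves no division. It produces a finite extension of $O$ that may be wildly ramified. We then realize the rescaling by the blow-up of a monomial ideal and compute its affine charts. Curves of double points are treated by applying the reduced fiber theorem to auxiliary double covers.

The initial model of a cubic threefold comes from geometric invariant theory. For two quadrics, we construct a model whose special fiber has a single singular point, however the singular members of the pencil collide.

\subsection{}
We end with earlier work and some open questions. In positive residue characteristic, semi-stable reduction is known for curves \cite{DM} and for abelian varieties \cite{Ku}. Saito \cite{Sa} proved it for hyperbolic polycurves when $p$ is large. He also showed that it suffices to find a log smooth model, and we use this.

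The results closest to Theorem \ref{Local} are the following. Jannsen and Saito \cite{JS} resolve families with ordinary quadratic points in any dimension. Casalaina-Martin and Laza \cite{CL} compute semi-stable reduction at points of type $A_{m-1}$ by weighted blow-ups, and note that their computation applies in higher dimension when $p>m$. Schwegele, Stern and Wewers \cite{SSW} obtain the stable reduction of a plane quartic from a GIT-stable model by a weighted blow-up at each cusp, in extremal coordinates; see \cite[Theorem 3.10]{SSW} and the reference given there. Our treatment of cubics has the same two stages. The first stage extends to all characteristics a part of the stability analysis of Allcock \cite{Al} and Yokoyama \cite{Yo}. Our normal form for pencils is close to those of Reid \cite{Re} and Wang \cite{Wa} and, in characteristic $2$, of Bhosle \cite{Bh} and Dolgachev--Duncan \cite{DD}.

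We do not treat the types $D_r$ with $r\geq5$ or the types $E_r$, and we do not determine the smallest possible $K'$. It would be interesting to extend Theorem \ref{Main} to cubic fourfolds, whose semistable degenerations have singularities not covered here.

\section{Preliminaries}

\subsection{Semi-stable and toric models}
Unless stated otherwise, $O$ is a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$, normalized valuation $\val$ and algebraically closed residue field $k$. We keep these letters after a finite extension. A bar denotes reduction modulo $\pi$. An $O$-scheme is \emph{semi-stable} if it is \'etale locally smooth over $\Spec O[x_1,\dots,x_r]/(x_1\cdots x_r-\pi)$.

For a polytope $\Delta\subset\mathbb R^s$ with vertices in $\ZZ^s$, set
\[
O[\Delta]=\bigoplus_{\alpha\in\ZZ^s}\{\lambda z^\alpha\mid\lambda\in K,\ \val(\lambda)+\langle\alpha,\cdot\rangle\geq0\text{ on }\Delta\}.
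\]
For example, the segment $[0,\val(\rho)]$ gives $O[z,\rho/z]$. The ring $O[\Delta]$ is a normal toric $O$-algebra whose generic fiber is a torus. It is log smooth over $O$ for the log structure defined by the special fiber. Since the vertices are integral, the special fiber is reduced, and the base change to a finite extension of $O$ is the ring attached to a dilation of $\Delta$.

We call a point of an $O$-scheme \emph{toric} if it has an \'etale neighborhood that is smooth over some $\Spec O[\Delta]$. Smooth points are toric, and toric points remain toric after a finite extension. We use the following theorem of Saito \cite{Sa}, which rests on the subdivision theorem of \cite[Ch.~III]{KKMS}.

\begin{Theorem}\label{Saito}
Let $\calX$ be of finite type and log smooth over $O$, with trivial log structure on the generic fiber. After a finite extension of $O$, there is a projective morphism $\calY\to\calX$, which is an isomorphism on generic fibers, with $\calY$ semi-stable.\qed
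\end{Theorem}

This applies when $\calX$ is projective and all closed points of $\calX_k$ are toric.

\begin{Lemma}\label{Descent}
It is enough to prove Theorem \ref{Main} when the residue field is algebraically closed.
\end{Lemma}

\begin{proof}
Let $K$ be as in Theorem \ref{Main}, and let $\breve K$ be the completion of its maximal unramified extension. Every finite extension of $\breve K$ is of the form $\breve K'$ with $K'/K$ finite. This follows from Krasner's lemma and the fact that the finite purely inseparable extensions are the fields $\breve K^{1/p^j}$. So we may assume that $X_{\breve K}$ has a projective semi-stable model $\calY$, with a very ample line bundle $L$.

Since $H^1(X,\calO_X)=0$, the Picard scheme of $X$ is \'etale. After replacing $L$ by a power and $K$ by a finite unramified extension, the generic fiber of $L$ therefore comes from a line bundle $L_0$ on $X$. By density, the lattice $H^0(\calY,L)\subset H^0(X,L_0)\otimes\breve K$ has a basis defined over a further finite unramified extension. The closure of $X$ in the resulting projective space has base change $\calY$. Hence it is regular and its special fiber is a reduced divisor with normal crossings. As the residue field is perfect, it is semi-stable.
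\end{proof}

\subsection{Double points}
We write $u\cdot v=\sum u_iv_i$, where the sum may be empty. Consider the following weighted homogeneous polynomials $\Phi_0(\xi)$ of degree $d$, with $m\geq2$.
\begin{equation}\label{Table}
\begin{array}{l|c|c|c|c}
\text{type}&\xi&\text{weights}&\Phi_0&d\\ \hline
A_{m-1},\ n\text{ even}&t&1&t^m&m\\
A_{m-1},\ n\text{ odd},\ m\text{ odd}&t,\,w&1,\ m/2&w^2+t^m&m\\
A_{m-1},\ n\text{ odd},\ m\text{ even}&t,\,w&1,\ m/2&w^2+t^{m/2}w&m\\
D_4,\ n\text{ odd}&t_1,\,t_2&1,\ 1&t_1t_2(t_1+t_2)&3
\end{array}
\end{equation}
In every characteristic, the origin is the only singular point of the hypersurface $\Phi_0+u\cdot v=0$.

\begin{Definition}\label{DefTypes}
A closed point of an $n$-dimensional $k$-scheme is of \emph{type $A_{m-1}$} or \emph{$D_4$} if its complete local ring is
\[
k[[\xi,u,v]]/(\Psi(\xi)+u\cdot v),\qquad\Psi=\Phi_0+(\text{terms of weight}>d),
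\]
for the corresponding row of (\ref{Table}). It is of \emph{type $A$} if it is of type $A_{m-1}$ for some $m$. For odd $n\geq3$, it is of \emph{type $A_\infty$} if its complete local ring is $k[[t,w,u,v]]/(w^2+u\cdot v)$.
\end{Definition}

In characteristic $2$ the terms of higher weight cannot always be removed; see \cite{GK}. The next two lemmas are standard, but we need them in these precise forms.

\begin{Lemma}\label{Split}
Let $A$ be a noetherian ring that is complete for an ideal $I$. Let $F\in A[[u,v]]$ be congruent to $u\cdot v$ modulo $I+(u,v)^3$, and let $J\subset I$ be the ideal generated by the coefficients of the linear part of $F$. Then a continuous $A$-automorphism of $A[[u,v]]$ takes $F$ to $\Phi+u\cdot v$, where $\Phi\in A$ and $\Phi\equiv F(0,0)\bmod J^2$.
\end{Lemma}

\begin{proof}
The Hessian of $F$ is invertible, also in characteristic $2$. By Hensel's lemma, $F$ has a critical point with coordinates in $J$. The critical value $\Phi$ is congruent to $F(0,0)$ modulo $J^2$. Translate this point to the origin. The quadratic part of $F$ is now nondegenerate and hyperbolic modulo $I$, so a linear substitution makes it $u\cdot v$. Write $F=\Phi+u\cdot v+u\cdot\alpha+v\cdot\beta$ with $\alpha_i,\beta_i\in(u,v)^j$ and $j\geq2$. The substitution $(u,v)\mapsto(u-\beta,v-\alpha)$ increases $j$, and we pass to the limit.
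\end{proof}

\begin{Lemma}\label{Double}
Let $\Psi\in k[[t,w]]$ have order $2$, with coefficient of $w^2$ equal to $1$.
\begin{itemize}
\item[a)] Either $\Psi=0$ is of type $A$, or $\Psi$ is a unit times the square of a coordinate.
\item[b)] Let $m\geq2$, and suppose that $\Psi=0$ is not of type $A_{j-1}$ for any $j<m$. Then, after a substitution $w\mapsto w+h(t)$ with $\deg h<m/2$, all terms of $\Psi$ have weight $\geq m$ for the weights $(1,m/2)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose that all terms have weight $\geq j$ for the weights $(1,j/2)$. This holds for $j=2$. The part of weight $j$ is $w^2+\alpha t^{j/2}w+\beta t^j$, with $\alpha=0$ if $j$ is odd. If it is not a square, a weight-preserving substitution takes it to the polynomial in (\ref{Table}), and the type is $A_{j-1}$.

Otherwise it equals $(w+\gamma t^{j/2})^2$, with $\gamma=0$ if $j$ is odd. Substitute $w\mapsto w-\gamma t^{j/2}$. The remaining terms $t^i$ have $i\geq j+1$, and the remaining terms $t^iw$ have $i\geq(j+1)/2$. So we can continue with $j+1$. This proves (b). If the process never stops, the substitutions converge and turn $\Psi$ into a unit times $w^2$. This proves (a).
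\end{proof}

\section{Affine charts over an isolated singular point}

In this section, $\calX$ is a flat projective $O$-scheme of pure relative dimension $n\geq1$ with smooth generic fiber and reduced special fiber. In particular it is normal. We fix a point $P\in\calX_k$ of type $A_{m-1}$ or $D_4$. By flatness and Lemma \ref{Split}, applied with $A=O[[\xi]]$, we have
\begin{equation}\label{LocalForm}
\widehat\calO_{\calX,P}\simeq O[[\xi,u,v]]/(\Phi(\xi)+u\cdot v),\qquad\overline\Phi=\Phi_0+(\text{terms of weight}>d).
\end{equation}

\subsection{The choice of the center}
Let $G$ be the group of substitutions that add to each variable in $\xi$ a polynomial of smaller weight. In the first and last rows of (\ref{Table}) these are the translations. In the other two rows they are
\[
t\mapsto t+a,\qquad w\mapsto w+h(t),\qquad\deg h<m/2.
\]
As a scheme, $G$ is an affine space with the identity at the origin.

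\begin{Lemma}\label{Adjacent}
\begin{itemize}
\item[a)] The stabilizer of $\Phi_0$ in $G(k)$ is trivial.
\item[b)] Let $\Psi=\Phi_0+(\text{terms of weight}<d)\in k[\xi]$, and assume that $\Psi$ is not in the $G(k)$-orbit of $\Phi_0$. Then all singular points of $\Psi+u\cdot v=0$ are of type $A$. If $\Phi_0$ is of type $A_{m-1}$, they are of type $A_{j-1}$ with $j<m$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) An element of the stabilizer fixes the unique singular point. So only a substitution $w\mapsto w+h(t)$ can occur. Setting $w=0$ gives $h^2=0$ or $h(h+t^{m/2})=0$, and hence $h=0$.

(b) A singular point has $u=v=0$, and we translate it to the origin. If all terms of $\Psi$ now have weight $\geq d$, then $\Psi=\Phi_0$, which is excluded. In the first row, this says that every root has multiplicity less than $m$. In the last row, it says that the cubic curve $\Psi=0$ has no triple point. This curve is reduced because $\Phi_0$ is, so Lemma \ref{Double}(a) applies after a linear substitution. In the middle rows, suppose that the point is not of type $A_{j-1}$ with $j<m$. Then Lemma \ref{Double}(b) gives an element of $G(k)$ that takes $\Psi$ to $\Phi_0$, a contradiction.
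\end{proof}

\begin{Proposition}\label{Center}
After a finite extension of $O$, we can choose the coordinates in (\ref{LocalForm}) and a nonzero square $\rho\in\pi O$ with the following property. The series
\[
\Phi'=\rho^{-d}\,\Phi\big((\rho^{\wt(\xi_i)}\xi_i)_i\big)
\]
has coefficients in $O$, and $\overline{\Phi'}$ satisfies the assumptions of Lemma \ref{Adjacent}(b).
\end{Proposition}

\begin{proof}
We grade the coordinates of $G$ as follows: the coefficient of $\xi^\alpha$ in the polynomial added to $\xi_i$ has degree $\wt(\xi_i)-\wt(\xi^\alpha)>0$. For a series $\Psi$, let $c(\Psi)=(c_\beta(\Psi))$ be the list of coefficients of the monomials $\xi^\beta$ of weight $<d$. Give $c_\beta$ the degree $d_\beta=d-\wt(\xi^\beta)>0$.

Each $c_\beta(\Phi_0\circ g)$ is a homogeneous polynomial of degree $d_\beta$ in $g\in G$. By Lemma \ref{Adjacent}(a), these polynomials have no common zero in $G(k)$ except the origin. Let $s=\dim G$. Take powers of the $c_\beta$ that all have the same degree, and let $H_1,\dots,H_s$ be $O$-linear combinations of these powers that are general modulo $\pi$. Then the $s$ polynomials $H_j(c(\Phi_0\circ g))$ also have only the origin as a common zero in $G(k)$.

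Now $c_\beta(\Phi\circ g)$ is a power series in $O[[g]]$. Modulo $\pi$ it equals $c_\beta(\Phi_0\circ g)$ plus terms of higher degree. It follows that
\[
O[[g]]/\big(H_1(c(\Phi\circ g)),\dots,H_s(c(\Phi\circ g))\big)
\]
is nonzero and has finite length modulo $\pi$. It is defined by $s$ equations in a regular local ring of dimension $s+1$, so it is finite and flat over $O$. After a finite extension it has an $O$-point $g$, whose coordinates lie in $\pi O$. Replace $\Phi$ by $\Phi\circ g$. This leaves $\overline\Phi$ unchanged and gives
\begin{equation}\label{Slice}
H_1(c(\Phi))=\dots=H_s(c(\Phi))=0.
\end{equation}

The list $c(\Phi)$ contains the constant and linear coefficients of $\Phi$. These do not all vanish, since the generic fiber of $\calX$ is smooth. After a further extension, choose a square $\rho$ with
\[
\val(\rho)=\min_\beta\,\val(c_\beta(\Phi))/d_\beta>0.
\]
Then $\Phi'$ is integral, and $\overline{\Phi'}$ is $\Phi_0$ plus a nonzero polynomial whose terms have weight $<d$. Since the $H_j$ are homogeneous, (\ref{Slice}) also holds for $\Phi'$. If $\overline{\Phi'}=\Phi_0\circ g$ with $g\in G(k)$, then (\ref{Slice}) forces $g$ to be the identity. This contradicts $\overline{\Phi'}\neq\Phi_0$.
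\end{proof}

\subsection{Equations of the blow-up}

\begin{Proposition}\label{Isolated}
After a finite extension of $O$, there is a projective morphism $\calX'\to\calX$ which is an isomorphism outside $P$, with $\calX'$ flat over $O$, such that every closed point over $P$ is toric or of type $A$. If $P$ is of type $A_{m-1}$, the points over $P$ that are not toric are of type $A_{j-1}$ with $j<m$.
\end{Proposition}

\begin{proof}
Choose the coordinates and $\rho$ as in Proposition \ref{Center}. Put $r=\val(\rho)$, which is even. We divide the variables $(\xi,u,v)$ into a group $x$ of weight $1$ and a group $y$ of weight $e$:
\[
\begin{array}{l|c|c|c}
\text{type}&x&y&e\\ \hline
A_1&\text{all variables}&\text{none}&1\\
A_{m-1},\ m\geq3&t&w,\,u,\,v&m/2\\
D_4&t_1,\,t_2,\,u&v&2
\end{array}
\]
The variable $w$ is omitted if $n$ is even. In each case $F_0=\Phi_0+u\cdot v$ is homogeneous of degree $d$. Set
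\[
\fa_1=(\rho,x,y),\qquad\fa_2=(\rho^{2e},x_i^{2e},y_j^2)_{i,j}.
\]

Near $P$, the scheme $\calX$ is a hypersurface $F=0$ in a smooth affine $O$-scheme $U$. We approximate the formal coordinates and the formal equation by regular functions, and shrink $U$. We may then assume that $(x,y):U\to\Aff^{n+1}_O$ is \'etale, that $P$ is the only point over the origin of the special fiber, and that $F\equiv\Phi+u\cdot v$ modulo $\fa_1^{d+1}$. By Proposition \ref{Center}, modulo $\fa_1^{d+1}$ the function $F$ is a sum of terms
\begin{equation}\label{Terms}
\lambda\rho^hx^\alpha y^\beta,\qquad\lambda\in O,\quad h=\max(0,\,d-|\alpha|-e|\beta|)\in\tfrac12\ZZ.
\end{equation}
The terms with $|\alpha|+e|\beta|=d$ add up to $F_0$ modulo $\pi$.

Let $U'$ be the normalized blow-up of $U$ along $\fa_1\fa_2$, and let $\calX'\subset U'$ be the strict transform. If $\fa_1$ is generated by $y_j$ at a point of $U'$, then $\fa_2$ is generated there by $y_j^2$. If $\fa_1$ is generated by $\tau\in\{\rho,x_i\}$, then $\fa_2$ is generated by some $y_j^2$ or by $\tau^{2e}$. This gives the charts below, which we describe before the \'etale pullback to $U$.

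We use two observations throughout. By normality, a monomial whose square is regular is itself regular. Also, a hypersurface in a scheme smooth over $\Spec O[\Delta]$ is toric at any point where its equation cuts out a smooth hypersurface in the fiber. We only consider closed points over $P$.

\emph{Case 1: $\fa_1=(y_j)$.} The chart is
\[
\Spec O[y_j,\rho/y_j][x_i/y_j,\ y_l/y_j],
\]
an affine space over $\Spec O[y_j,\rho/y_j]$. Over $P$ we have $y_j=0$. For type $A$, the terms (\ref{Terms}) with $|\beta|\leq1$ have $h+|\alpha|+|\beta|>2$. Hence $F/y_j^2$ restricts on the fiber to $Q(y/y_j)$, where $Q=u\cdot v$ or $Q=w^2+u\cdot v$. The projective quadric $Q=0$ is smooth or empty in every characteristic. For type $D_4$, we have $\Phi\in\fa_1^3$, so $F/v_j^2$ restricts to $\sum_i(u_i/v_j)(v_i/v_j)$. Its derivative with respect to $u_j/v_j$ is $1$. So these points of $\calX'$ are toric.

\emph{Case 2: $\fa_1=(\tau)$, $\fa_2=(y_j^2)$, and $\tau^{2e}/y_j^2$ vanishes at the point.} The chart is
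\[
\Spec O[\Delta][x_l/\tau,\ y_l/y_j].
\]
If $\tau=x_i$, the torus coordinates are $(\tau,y_j)$ and $\Delta$ is the triangle with vertices $(0,0)$, $(r,r)$, $(r,er)$. If $\tau=\rho$, the torus coordinate is $y_j$ and $\Delta=[r,er]$.

For type $A$, divide a term (\ref{Terms}) with $|\beta|\leq1$ by $y_j^2$. The square of the quotient is divisible by $\tau^{2e}/y_j^2$. Thus $F/y_j^2$ again restricts to $Q(y/y_j)$ on the fiber. For type $D_4$, the function $F/(\tau v_j)$ is congruent to $\sum_i(u_i/\tau)(v_i/v_j)$ modulo $\tau^2/v_j$, and $\tau^2/v_j$ vanishes on the fiber. If $\tau\neq u_j$, the derivative with respect to $u_j/\tau$ is $1$. If $\tau=u_j$, the equation is $1+\sum_{i\neq j}(u_i/u_j)(v_i/v_j)=0$, which is smooth. So these points are toric.

\emph{Case 3: $\fa_1=(x_i)$, $\fa_2=(x_i^{2e})$, and $\rho/x_i$ vanishes at the point.} Suppose first that $e$ is an integer. The chart is
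\[
\Spec O[x_i,\rho/x_i][x_l/x_i,\ y_l/x_i^e].
\]
On the fiber $x_i=\rho/x_i=0$, the function $F/x_i^d$ restricts to $F_0|_{x_i=1}$. Since $x_i$ has weight $1$, the product of this hypersurface with $\mathbb G_m$ is the open subset $x_i\neq0$ of $F_0=0$. That subset is smooth, so the point is toric.

Now suppose that $e=m/2$ with $m$ odd, so that $x_i=t$. If all the functions $y_j^2/t^m$ vanish at the point, then $F/t^m$ takes the value $1$ there, and the point is not on $\calX'$. Otherwise some $z=t^m/y_j^2$ is a unit at the point. Put $s=y_j/t^{(m-1)/2}$, so that $t=zs^2$ and $y_j=z^{(m-1)/2}s^m$. The locus where $z$ is a unit is
\[
\Spec O[s,\rho^{1/2}/s][z^{\pm1},\ y_l/y_j].
\]
On the fiber $s=\rho^{1/2}/s=0$, the function $F/y_j^2$ restricts to $Q(y/y_j)+z$. So the point is toric.

\emph{Case 4: $\fa_1=(\rho)$ and $\fa_2=(\rho^{2e})$.} All remaining points lie in this chart, which is $\Spec O[x/\rho,\,y/\rho^e]$. The equation $F/\rho^d$ reduces to $\overline{\Phi'}+u\cdot v$ in the rescaled variables. Lemma \ref{Adjacent}(b) describes its singular points. At the other points, $\calX'$ is smooth over $O$.

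In each case the hypersurface that we found is flat over $O$, and it has the same generic fiber as $F=0$. So it is indeed the strict transform. Its special fiber is reduced, and hence it is normal. It is therefore the normalized blow-up of the image of $\fa_1\fa_2$ in $\calO_\calX$. This ideal defines a subscheme supported at $P$, so the construction extends to a projective morphism to all of $\calX$.
\end{proof}

\section{A resolution for $\calX$}

\subsection{Blow-up along a curve of double points}
Let $\calX$ be as in Theorem \ref{Local}. Points of type $A$ and $D_4$ are isolated singular points of $\calX_k$. Hence the points of type $A_\infty$ are the closed points of a smooth projective curve $\Sigma$, possibly empty or disconnected.

\begin{Proposition}\label{Curve}
After a finite extension of $O$, there is a blow-up $\calX'\to\calX$ with center supported on $\Sigma$ such that every closed point over $\Sigma$ is toric or of type $A$.
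\end{Proposition}

\begin{proof}
\emph{Step 1: the local equation.} \'Etale locally along $\Sigma$, write $\calX$ as a hypersurface $F=0$ in a smooth affine $O$-scheme $U$. We may assume that $\Sigma\cap U$ is connected and is cut out by $\pi$ and $n$ functions $y$. The completion of $\calO(U)$ along $\Sigma$ is $R[[y]]$, where $R$ is the $\pi$-adic completion of the ring of a smooth affine curve over $O$.

We have $\overline F\in(y)^2$, and the quadratic part of $\overline F$ defines a smooth quadric at each point of $\Sigma$. After a further \'etale localization, we can write $y=(w,u,v)$ so that this part is $\gamma w^2+u\cdot v$ with $\gamma$ a unit. Apply Lemma \ref{Split} with $A=R[[w]]$, then Weierstrass preparation, and absorb the resulting unit into $u$. Up to a unit, we get
\[
F=\Phi(w)+u\cdot v,\qquad\Phi=w^2+Bw+D,\qquad B,D\in\pi R.
\]

Let $S=R[w]/(\Phi)$. The ring $(R[[y]]/(F))[1/\pi]$ is regular, because $\calX$ is excellent and has smooth generic fiber. Hence $S[1/\pi]$ is regular, and it stays regular after any finite extension of $K$. We apply the reduced fiber theorem of Grauert and Remmert (see \cite{BLR}). It says that a geometrically reduced affinoid algebra has, after a finite extension of $K$, a ring of power-bounded elements with reduced special fiber. So we may assume that the normalization $S'$ of $S$ has reduced special fiber. One extension suffices for a finite cover of $\Sigma$.

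Since $R$ is regular of dimension $2$, the module $S'$ is locally free and $S'/R$ is invertible. The map $S/R\to S'/R$ is an isomorphism away from the prime divisor $\pi=0$. Therefore
\[
S'=R[w'],\qquad w'=(w-h)/\mu,
\]
for some $h\in R$ and some power $\mu$ of $\pi$. As $S/\pi S$ is not reduced, we have $\mu\in\pi O$. As $w^2\in\pi S$, we have $h\in\pi R$. Put
\[
\fb=(\mu,\ w-h,\ u,\ v).
\]

\emph{Step 2: the ideals $\fb$ glue.} Call an ideal $\mathfrak c\subset\calO_\calX$ \emph{admissible} if it satisfies two conditions. First, $V(\mathfrak c)$ is a flat lift of $\Sigma$ over $O/\nu$ for some nonzero $\nu\in\pi O$. Second, $\mathfrak c/\mathfrak c^2$ is locally free of rank $n+1$ on $V(\mathfrak c)$. These conditions do not refer to coordinates.

The first condition means that $\mathfrak c$ comes from an ideal $(\nu,y-y^0)\subset R[[y]]$, where $y^0=(w^0,u^0,v^0)$ has entries in $\pi R$. The second then means that $F\in(\nu,y-y^0)^2$. This is equivalent to
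\[
u^0_i,\ v^0_i\in\nu R,\qquad\Phi(w^0)\in\nu^2R,\qquad(\partial_w\Phi)(w^0)\in\nu R.
\]
The last two conditions say that $(w-w^0)/\nu\in S[1/\pi]$ is integral over $R$, that is, it lies in $S'$. This happens exactly when $\nu$ divides $\mu$ and $w^0\equiv h\bmod\nu$. So the admissible ideals are the ideals $\fb+(\nu)$ with $\nu\mid\mu$, and $\fb$ is the smallest one.

The same argument applies after \'etale localization, since $R[w']$ remains normal. Hence the ideals $\fb$ agree on overlaps, and they descend to an ideal of $\calO_\calX$. Let $\calX'$ be its blow-up.

\emph{Step 3: the charts.} Replace $w$ by $w-h$, so that $\fb=(\mu,y)$ and
\[
F=w^2+\mu bw+\mu^2c+u\cdot v,\qquad b,c\in R.
\]
We approximate these coordinates by regular functions modulo $\fb^3$, which does not affect the following equations.

In the chart where $\mu$ generates $\fb$, the special fiber is
\[
w'^2+\overline bw'+\overline c+u'\cdot v'=0
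\]
over $\Sigma\cap U$. The curve $w'^2+\overline bw'+\overline c=0$ is $\Spec S'/\pi S'$, which is reduced. By Lemma \ref{Double}(a), the singular points in this chart are of type $A$.

Every other point lies in a chart where some $y_j$ generates $\fb$, and has $y_j=\mu/y_j=0$. The ambient chart is smooth over $O[y_j,\mu/y_j]$. On the fiber through the point, $F/y_j^2$ restricts to an affine equation of the smooth quadric $w^2+u\cdot v=0$. So the point is toric.
\end{proof}

\subsection{Proof of Theorem \ref{Local}}
The special fiber of $\calX$ is reduced. By Proposition \ref{Curve}, we may replace $\calX$ by a model in which every closed point of the special fiber is toric, except for finitely many points of type $A$ or $D_4$. Finite extensions of $O$ preserve this description.

Proposition \ref{Isolated} replaces a point of type $D_4$ by toric points and finitely many points of type $A$. We apply it to every point of type $D_4$. Next, let $m$ be the largest integer such that some non-toric point is of type $A_{m-1}$. Applying Proposition \ref{Isolated} to all such points lowers $m$, or leaves only toric points. After finitely many steps every point is toric, and Theorem \ref{Saito} completes the proof.\qed

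\section{Application to cubic threefolds}

To avoid confusion, we say \emph{GIT-semistable} for semistability under $\mathrm{SL}_5$.

\begin{Proposition}\label{Cubic}
In any characteristic, every singular closed point of a GIT-semistable cubic threefold over $k$ is of type $A$, $A_\infty$ or $D_4$.
\end{Proposition}

\begin{proof}
Put the point at $(1:0:0:0:0)$, and write the equation as
\[
f=x_0\,q(x_1,\dots,x_4)+c(x_1,\dots,x_4).
\]
Since $k$ is algebraically closed, we may assume that $q$ is one of
\[
0,\qquad x_1^2,\qquad x_1x_2,\qquad x_1x_2+x_3^2,\qquad x_1x_2+x_3x_4.
\]
This also holds in characteristic $2$. If there are weights $a_0,\dots,a_4$ for which every monomial of $f$ has weight $>\frac35\sum a_i$, then $f$ is not GIT-semistable.

If $q=0$ or $q=x_1^2$, take the weights $(0,3,2,2,2)$. Every monomial has weight $\geq6>27/5$, so these cases do not occur.

In the other cases, Lemma \ref{Split} gives a local equation $x_1x_2+\Psi(x_3,x_4)$, where
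\[
\Psi\equiv f(1,0,0,x_3,x_4)\mod(x_3,x_4)^4.
\]
For the last two forms $q$, the series $\Psi$ has order $2$. By Lemma \ref{Double}(a), the point is of type $A$ or $A_\infty$.

Finally let $q=x_1x_2$. If $c(0,0,x_3,x_4)$ has three distinct linear factors, the point is of type $D_4$. Otherwise we may assume that this binary cubic is divisible by $x_3^2$. For the weights $(0,4,4,3,2)$, every monomial of $f$ then has weight $\geq8>39/5$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(a)]
By Lemma \ref{Descent}, we may assume that $k$ is algebraically closed. We recall why $X$ has a model with GIT-semistable special fiber after a finite extension. Let $\PP^{\rm ss}$ be the GIT-semistable locus in the projective space of cubic forms over $O$. By Seshadri \cite{Se}, it has a quotient that is projective over $O$, and closed invariant subsets have closed image in the quotient.

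The equation of $X$ has nonzero discriminant, so it lies in $\PP^{\rm ss}(K)$. Let $Z\subset\PP^{\rm ss}$ be the closure of its orbit. The image of $Z$ in the quotient is closed, so $Z$ meets the special fiber. The scheme $Z$ is flat over $O$, and the orbit is open and dense in it. After a finite extension, $Z$ therefore has an $O$-point whose generic point lies in the orbit. After one more extension, this point defines a cubic $\calX\subset\PP^4_O$ with generic fiber $X$ and GIT-semistable special fiber. Now apply Proposition \ref{Cubic} and Theorem \ref{Local}.
\end{proof}

\section{Application to intersections of two quadrics}

Write $N=2g+1+\epsilon$ with $\epsilon\in\{0,1\}$ and $g\geq2$.

\subsection{A normal form}
We use coordinates $z_1,\dots,z_g,y_0,\dots,y_g$ and, if $\epsilon=1$, one more coordinate $w$. If $\epsilon=0$, all terms containing $w$ are omitted. Consider pairs of quadratic forms
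\begin{equation}\label{Pencil}
\begin{aligned}
q_1&=\sum_{i=1}^gz_iy_{i-1}+w\,l_1(y)+r_1(y),\\
q_2&=\sum_{i=1}^gz_iy_i+w^2+w\,l_2(y)+r_2(y),
\end{aligned}
\end{equation}
with $l_1,l_2$ linear and $r_1,r_2$ quadratic. Evaluating $q_2-tq_1$ at $y=(1,t,\dots,t^g)$ gives a polynomial
\[
\Phi(t,w)=w^2+B(t)w+D(t),\qquad\deg B\leq g+1,\quad\deg D\leq2g+1.
\]
Over any ring, every polynomial of this shape arises from some pair (\ref{Pencil}). We write $B_i$ and $D_i$ for the coefficients of $t^i$.

\begin{Lemma}\label{Normal}
Over an algebraically closed field, every pair of quadratic forms that defines a smooth complete intersection in $\PP^{N-1}$ has the form (\ref{Pencil}) in suitable coordinates. Two pairs (\ref{Pencil}) with the same $\Phi$ differ by a linear change of coordinates.
\end{Lemma}

\begin{proof}
We claim that for every pair $(q_1,q_2)$ on an $N$-dimensional space $V$ there are subspaces $\Lambda\subset\Lambda'$, of dimensions $g$ and $g+\epsilon$, such that $q_1|_{\Lambda'}=0$ and $q_2|_{\Lambda'}$ factors through $\Lambda'/\Lambda$. Flag varieties are proper, so the pairs with this property form a closed subset of the affine space of all pairs over $\ZZ$. It is thus enough to treat a general pair over $\mathbb C$.

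Such a pair is diagonalizable. So we may take $V=\mathbb C[T]/(f)$, where $f$ has distinct roots $a_1,\dots,a_N$, and
\[
q_1(v)=\sum_i\frac{v(a_i)^2}{f'(a_i)},\qquad q_2(v)=\sum_i\frac{a_iv(a_i)^2}{f'(a_i)}.
\]
We have $\sum_ia_i^j/f'(a_i)=0$ for $0\leq j\leq N-2$. Hence the polynomials of degree $<g$ and of degree $<g+\epsilon$ give $\Lambda$ and $\Lambda'$. This proves the claim.

Now assume that the intersection is smooth. The polar forms give a pencil of linear maps $\Lambda\to(V/\Lambda')^*$. Every nonzero member is injective, since a vector in its kernel would be a singular point. So the cokernel is the line bundle $\calO(g)$ on $\PP^1$, and the pencil is a single Kronecker block. In suitable bases, the terms containing $z$ are then as in (\ref{Pencil}).

If $\epsilon=1$, then $q_2|_{\Lambda'}\neq0$. Otherwise $\PP(\Lambda')$ would lie on both quadrics, and a degenerate member of the pencil of square matrices $\Lambda'\to(V/\Lambda')^*$ would give a singular point. After scaling $w$, we obtain (\ref{Pencil}).

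For the last statement, consider the substitutions $z_i\mapsto z_i+\varphi_i(y)+\psi_iw$, with $\varphi_i$ linear and $\psi_i$ constant. They preserve $\Phi$. The kernels of $(r_1,r_2)\mapsto D$ and $(l_1,l_2)\mapsto B$ have dimensions $g(g+1)$ and $g$, which are the numbers of parameters in $\varphi$ and $\psi$. So it suffices to show that a substitution which fixes the pair is trivial. This is clear for $\psi$. For $\varphi$, we get $\sum_i\varphi_i(y)(y_i-ty_{i-1})=0$ for all $t$. The forms $y_i-ty_{i-1}$ are linearly independent, so each $\varphi_i$ lies in their span. Hence $\varphi_i$ vanishes at $(1,t,\dots,t^g)$ for all $t$, and $\varphi_i=0$.
\end{proof}

\begin{Lemma}\label{Chart}
Let $Y$ be defined by (\ref{Pencil}) over an algebraically closed field.
\begin{itemize}
\item[a)] The open subscheme $y_0\neq0$ of $Y$ is the affine hypersurface
\[
\Phi(t,w)+\sum_{i=2}^gu_iv_i=0.
\]
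\item[b)] $Y$ is smooth of codimension $2$ along $y_0=0$ if and only if
\[
(D_{2g+1},D_{2g})\neq(0,0)\ \text{ for }\epsilon=0,\qquad(D_{2g+1},B_{g+1})\neq(0,0)\ \text{ for }\epsilon=1.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Put $y_0=1$, $t=y_1$ and $u_i=y_i-ty_{i-1}$ for $2\leq i\leq g$. The equation $q_1=0$ eliminates $z_1$. There are polynomials $c_i$ such that
\[
q_2-tq_1=\Phi(t,w)+\sum_{i=2}^gu_i\big(z_i+c_i(t,w,u)\big),
\]
and we set $v_i=z_i+c_i$.

(b) Suppose that the differential of a nonzero form $\lambda q_1+\kappa q_2$ vanishes at a point of $Y$ with $y_0=0$. The derivatives in $z$ give $\lambda y_{i-1}+\kappa y_i=0$ for all $i$. If $y=0$, then $q_2=0$ gives $w=0$, and the derivatives in $y$ give $z=0$. This is impossible. So $\kappa=0$, and we may take $y=(0,\dots,0,1)$.

At this $y$ we have $l_1(y)=-B_{g+1}$ and $r_1(y)=-D_{2g+1}$. The conditions $q_1=0$ and $dq_1=0$ say that these coefficients vanish, and they determine $z$ as an affine function of $w$. If $\epsilon=1$, the remaining condition $q_2=0$ is a monic quadratic equation in $w$, which always has a solution. If $\epsilon=0$, it reads $r_2(y)-(\partial r_1/\partial y_{g-1})(y)=0$, that is, $D_{2g}=0$.
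\end{proof}

\subsection{A model with one singular point}

\begin{Proposition}\label{Quadrics}
Let $X\subset\PP^{N-1}_K$ be a smooth complete intersection of two quadrics. After a finite extension of $K$, it has a flat model in $\PP^{N-1}_O$ whose special fiber has exactly one singular point. This point is of type $A_{N-1}$ or $A_{N-2}$.
\end{Proposition}

\begin{proof}
After a finite extension, $X$ is given by a pair (\ref{Pencil}). Let $\lambda,\nu,\kappa\in K^\times$, with $\kappa\nu^2=1$ if $\epsilon=1$. Replace $(q_1,q_2)$ by $(\kappa\lambda q_1,\kappa q_2)$, and substitute
\[
y_i\mapsto\lambda^iy_i,\qquad z_i\mapsto\kappa^{-1}\lambda^{-i}z_i,\qquad w\mapsto\nu w.
\]
This preserves the shape (\ref{Pencil}) and replaces $\Phi$ by $\kappa\Phi(\lambda t,\nu w)$.

Take $\val(\lambda)$ very negative. By Lemma \ref{Chart}(b), one of the following cases occurs. In each of them the new $\Phi$ has coefficients in $O$.
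\begin{itemize}
\item $\epsilon=0$ and $m=\deg D$ is $2g$ or $2g+1$. With $\kappa^{-1}=D_m\lambda^m$, we get $\overline\Phi=t^m$.
\item $\epsilon=1$ and $B_{g+1}\neq0$. With $\nu=B_{g+1}\lambda^{g+1}$, we get $\overline\Phi=w^2+t^{g+1}w$.
\item $\epsilon=1$, $B_{g+1}=0$ and $D_{2g+1}\neq0$. With $\nu^2=D_{2g+1}\lambda^{2g+1}$, after extending $K$ if necessary, we get $\overline\Phi=w^2+t^{2g+1}$.
\end{itemize}
Choose a pair (\ref{Pencil}) over $O$ with this polynomial $\Phi$, and let $\calX$ be its zero locus. By Lemma \ref{Normal}, the generic fiber is isomorphic to $X$, after a finite extension. By Lemma \ref{Chart}, the special fiber is smooth along $y_0=0$, and the rest of it is the hypersurface $\overline\Phi+u\cdot v=0$. So it is a complete intersection with one singular point of the stated type. In particular, $\calX$ is flat over $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(b)]
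Combine Lemma \ref{Descent}, Proposition \ref{Quadrics} and Theorem \ref{Local}.
\end{proof}

\end{document}
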